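\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Transitive sensitive subsystems beyond the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruette proved that an interval map with a transitive sensitive subsystem is
Li-Yorke chaotic. We prove this implication on every compact metric space
which is a countable union of arcs and contains no simple closed curve, and
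we show that it fails on all other Peano continua and all other dendroids.
On the spaces of the first kind we also prove that invariant measures of
zero entropy maps have discrete spectrum, which answers a question of Li,
Oprocha and Zhang.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a compact metric space with distance $d$, and all maps
are continuous. A \emph{subsystem} of $f\colon X\to X$ is a non empty closed
set $Y$ with $f(Y)\subset Y$. It is \emph{transitive} if for all non empty
open subsets $U,V$ of $Y$ there is $n\geq0$ with $f^n(U)\cap V\neq\emptyset$.
It is \emph{sensitive} if there is $\delta>0$ such that every non empty open
subset $U$ of $Y$ satisfies $\diam f^n(U)\geq\delta$ for some $n\geq0$. We are
concerned with two notions of chaos.

\begin{defi}
The map $f$ is \emph{Wiggins chaotic} if it has a transitive sensitive
subsystem. Two points $x,y$ form a \emph{Li-Yorke pair} if
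$$
\liminf_{n\to\infty}d(f^n(x),f^n(y))=0\quad\mbox{and}\quad
\limsup_{n\to\infty}d(f^n(x),f^n(y))>0.
$$
A set is \emph{scrambled} if any two distinct points in it form such a pair,
and \emph{$\delta$-scrambled} if moreover the upper limits are at least
$\delta$. The map $f$ is \emph{Li-Yorke chaotic} if it has an uncountable
scrambled set.
\end{defi}

On the interval these notions were compared in \cite{Rue}.

\begin{theo}[Ruette]\label{theo:ruette}
For maps of a compact interval, positive topological entropy implies Wiggins
chaos, and Wiggins chaos implies Li-Yorke chaos. Neither implication can be
reversed.
\end{theo}

The first implication holds on every compact metric space. The second one
depends on the space: it fails for Denjoy homeomorphisms of the circle, and
for the maps of the Gehman dendrite built on Sturmian subshifts (compare
\cite{KKM,DO}). Our aim is to find the spaces on which it holds.

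The proof in \cite{Rue} rests on Sm\'{\i}tal's description of the infinite
$\omega$-limit sets of zero entropy maps \cite{Smi}. Similar descriptions are
known for graphs (see \cite{RS}) and for some \emph{dendrites}, that is,
Peano continua containing no simple closed curve. Askri \cite{As1} treated
dendrites whose set of endpoints is closed and has finitely many accumulation
points. When the set of endpoints is countable, he obtained a periodic
decomposition of the infinite minimal sets of zero entropy maps (\cite{As2},
restated as \cite[Proposition 3.1]{FHKOR}). The furthest result we know on
general transitive subsystems is the following one \cite{FHKOR}.

\begin{theo}[Fory\'s-Krawiec, Hant\'akov\'a, Kupka, Oprocha, Roth]
\label{theo:FHKOR}
Let $f$ be a zero entropy map of a dendrite whose set of endpoints has
countable closure. Then every recurrent point belongs to a minimal set, and
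every invariant measure has discrete spectrum.
\end{theo}

Both assertions are left open in \cite{FHKOR} for dendrites with countably
many endpoints; the second one was asked by Li, Oprocha and Zhang \cite{LOZ}.
The class of spaces we work with is larger still.

\begin{defi}
A subset of $X$ is \emph{$\sigma$-arc} if it can be covered by countably many
arcs and points of $X$. The space $X$ is a \emph{countable forest} if it is
$\sigma$-arc and contains no simple closed curve.
\end{defi}

A dendrite is a countable forest if and only if it has countably many
endpoints, because an arc contains at most two endpoints and a non degenerate
dendrite is the union of the arcs joining its endpoints. A countable forest
need not be locally connected or arcwise connected: the harmonic fan, the
Warsaw circle and the $\sin(1/x)$ continuum are examples.

Recall that an \emph{odometer} is an infinite inverse limit of cyclic
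permutations of finite sets. Odometers and periodic orbits are not sensitive.
The next theorem is proved in Section~\ref{sec:positive}.

\begin{theo}\label{theo:forest}
Let $X$ be a countable forest and $f\colon X\to X$ a map. If $f$ has a
transitive subsystem which is neither a periodic orbit nor conjugate to an
odometer, then $f$ has an uncountable $\delta$-scrambled set for some
$\delta>0$. In particular, if $f$ is Wiggins chaotic then it is Li-Yorke
chaotic.
\end{theo}

\begin{cor}\label{cor:scale}
Theorem~\ref{theo:ruette} holds in full on every countable forest which
contains an arc.
\end{cor}

The proof of Theorem~\ref{theo:forest} uses neither entropy nor any result on
interval maps. The scrambled set is built from small arcs that cover
themselves.

In Section~\ref{sec:zero} the same arcs are used to study zero entropy maps.
A point $z$ is \emph{regularly recurrent} if for every $\eps>0$ there is
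$n\geq1$ such that $d(f^{kn}(z),z)<\eps$ for all $k\geq0$; its orbit closure
is then a minimal set. An invariant Borel probability measure $\mu$ has
\emph{rational discrete spectrum} if $L^2(\mu)$ is spanned by eigenfunctions
of $\varphi\mapsto\varphi\circ f$ whose eigenvalues are roots of unity.

\begin{theo}\label{theo:zero}
Let $X$ be a countable forest and $f\colon X\to X$ a map of zero entropy.
\begin{enumerate}
\item Every invariant measure, ergodic or not, has rational discrete
spectrum.
\item If $X$ is a dendrite, every transitive subsystem is the orbit closure
of a regularly recurrent point. In particular every recurrent point belongs
to a minimal set.
\end{enumerate}
\end{theo}

This settles both problems mentioned after Theorem~\ref{theo:FHKOR}.

The last section shows that the hypothesis on $X$ is the right one. A
continuum is \emph{hereditarily arcwise connected} if all its subcontinua are
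arcwise connected; dendroids have this property.

\begin{theo}\label{theo:classification}
Suppose that $X$ is a Peano continuum, or a hereditarily arcwise connected
continuum, or a $\sigma$-arc compact metric space. The following properties
are equivalent:
\begin{enumerate}
\item $X$ is a countable forest,
\item every Wiggins chaotic map of $X$ is Li-Yorke chaotic,
\item every Wiggins chaotic map of $X$ has a Li-Yorke pair,
\item every invariant measure of every zero entropy map of $X$ has rational
discrete spectrum.
\end{enumerate}
In particular, Wiggins chaos implies Li-Yorke chaos on a Peano continuum if
and only if this continuum is a dendrite with countably many endpoints.
\end{theo}

\begin{rem}
Some assumption on $X$ is needed here. A Cook continuum \cite{Cook} contains
no arc, and its only self-maps are the identity and the constants, so it
satisfies (ii) but not (i). We do not know whether the equivalence holds for
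all arcwise connected continua.
\end{rem}

\section{Wiggins chaos implies Li-Yorke chaos on countable forests}
\label{sec:positive}

We begin with two lemmas that are valid on any compact metric space.

\begin{defi}
A non empty compact set $K$ is \emph{self-covering} if $K\subset f^n(K)$ for
some $n\geq1$. Then $K\subset f^{kn}(K)$ for all $k\geq0$.
\end{defi}

\begin{lem}\label{lem:criterion}
Let $(K_i)_{i\geq1}$ be a decreasing sequence of self-covering sets with
$\bigcap_iK_i=\{z\}$. If $z$ is not regularly recurrent, then $f$ has an
uncountable $\delta$-scrambled set for some $\delta>0$.
\end{lem}

\begin{proof}
Let $n_i\geq1$ be such that $K_i\subset f^{n_i}(K_i)$. Since $z$ is not
regularly recurrent, there is $\delta>0$ such that each $n_i$ has a positive
multiple $s_i$ with $d(f^{s_i}(z),z)\geq3\delta$. The diameters of the sets
$K_i$ tend to $0$. Passing to a subsequence, we may therefore assume that
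$\diam K_i<\delta$ and $\diam f^{s_i}(K_{i+1})<\delta$ for all $i$. Put
$$
P_i^0=K_i\quad\mbox{and}\quad P_i^1=f^{s_i}(K_{i+1}).
$$
These sets contain $z$ and $f^{s_i}(z)$ respectively, so their distance is at
least $\delta$. Choose $t_i\geq1$ such that $n_in_{i+1}$ divides $s_i+t_i$.
Then $n_i$ divides $t_i$, and we get
\begin{equation}\label{eq:cover}
P_i^0\cup P_i^1\subset f^{s_i}(K_i),\qquad
K_{i+1}\subset f^{t_i}(P_i^0)\cap f^{t_i}(P_i^1).
\end{equation}

Let $T_1=0$ and $T_{i+1}=T_i+s_i+t_i$. For every sequence
$\alpha=(\alpha_i)_{i\geq1}$ of zeros and ones there is a point $x_\alpha$
such that
$$
f^{T_i}(x_\alpha)\in K_i\quad\mbox{and}\quad
f^{T_i+s_i}(x_\alpha)\in P_i^{\alpha_i}\quad\mbox{for all }i\geq1.
$$
Indeed, finitely many of these closed conditions can be met by taking
successive preimages in (\ref{eq:cover}), and $X$ is compact. The distance
between the orbits of $x_\alpha$ and $x_\beta$ tends to $0$ along the times
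$T_i$, and it is at least $\delta$ at time $T_i+s_i$ whenever
$\alpha_i\neq\beta_i$. It remains to let $\alpha$ range over an uncountable
family of sequences any two of which differ infinitely often.
\end{proof}

The following fact is classical. As usual, $\omega(y,f)$ is the set of limit
points of the orbit of $y$.

\begin{lem}\label{lem:neighbourhood}
If $y$ belongs to $Y=\omega(y,f)$, then $\omega(y,f^n)$ is a neighbourhood of
$y$ in $Y$ for every $n\geq1$.
\end{lem}

\begin{proof}
The closed sets $Y_i=\omega(f^i(y),f^n)$ satisfy $f(Y_i)=Y_{i+1}$,
$Y_{i+n}=Y_i$ and $Y=Y_0\cup\dots\cup Y_{n-1}$. If $y\in Y_i$ then
$Y_0\subset Y_i$. Applying $f^i$ repeatedly gives
$Y_0\subset Y_i\subset Y_{2i}\subset\dots\subset Y_{ni}=Y_0$, so $Y_i=Y_0$.
Hence, by removing from $Y$ those $Y_i$ that do not contain $y$, we get an
open neighbourhood of $y$ included in $Y_0$.
\end{proof}

From now on and until the end of Section~\ref{sec:zero}, $X$ is a countable
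forest. Since $X$ contains no simple closed curve, two distinct points $x,y$
in the same arc component are the endpoints of exactly one arc $[x,y]$; we
set $[x,x]=\{x\}$. The image of a path contains an arc between its ends, thus
\begin{equation}\label{eq:convex}
\mbox{every path connected set containing $x$ and $y$ contains $[x,y]$.}
\end{equation}
This applies in particular to the images of an arc by the iterates of $f$.
When an arc $A$ is fixed, we identify it with $[0,1]$ and use the resulting
order.

The next lemma is where simple closed curves must be excluded. It is close in
spirit to the arguments that produce periodic points near recurrent points of
dendrite maps \cite{MS,Blo}.

\begin{lem}\label{lem:crossing}
Let $g=f^n$ with $n\geq1$. Suppose that $y$, $g(y)$ and $g^m(y)$ lie on an
arc, with $y$ strictly between the other two points. Then $J=[y,g(y)]$ is
self-covering.
\end{lem}

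\begin{proof}
Write $y_k=g^k(y)$. The set $g^k(J)$ contains $[y_k,y_{k+1}]$, so all the
points $y_k$ are in the same arc component. Since $y\in[y_1,y_m]$ and
$m\geq2$, there is a least $k\geq1$ such that $y\in[y_1,y_{k+1}]$. One has
$y\notin[y_1,y_k]$, and
$[y_1,y_{k+1}]\subset[y_1,y_k]\cup[y_k,y_{k+1}]$ by (\ref{eq:convex}).
Therefore $y\in[y_k,y_{k+1}]\subset g^k(J)$, which gives $y_1\in g^{k+1}(J)$.
Also $y_{k+1}\in g^{k+1}(J)$ because $y\in J$. Consequently
$g^{k+1}(J)\supset[y_1,y_{k+1}]\supset[y_1,y]=J$.
\end{proof}

\begin{defi}
A point $y$ of an arc $A$ is \emph{two-sided} (in $A$) if, for every
$n\geq1$, the set $A\cap\{f^{kn}(y)\mid k\geq1\}$ accumulates at $y$ both from
the left and from the right.
\end{defi}

A two-sided point $y$ has an infinite orbit. By Lemma~\ref{lem:crossing}, the
arc $[y,f^n(y)]$ is self-covering whenever $n\geq1$ and $f^n(y)\in A$. So $y$
is an endpoint of arbitrarily small self-covering subarcs of $A$, on each
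side.

Recall that a transitive subsystem $Y$ is either a periodic orbit or a set
without isolated points. In the second case the points $y$ with
$\omega(y,f)=Y$ form a residual subset of $Y$.

\begin{lem}\label{lem:baire}
Let $Y$ be an infinite transitive subsystem. There is an arc $A=[0,1]$ such
that $U=Y\cap(0,1)$ is a non empty open subset of $Y$. Moreover, there are
uncountably many $y\in U$ such that $\omega(y,f)=Y$ and all the points of the
orbit of $y$ that lie in $A$ are two-sided.
\end{lem}

\begin{proof}
By Baire's theorem there are an arc $A_0$ and an open set $O\subset X$ such
that $\emptyset\neq Y\cap O\subset A_0$. The set $Y\cap O$ is infinite, so
some subarc $A\subset A_0\cap O$ contains a point of $Y$ other than its
endpoints. Then $U$ is open in $Y\cap O$, hence in $Y$.

The points of $Y\cap A$ at which $U$ does not accumulate from both sides form
a countable set $N$. For $c\in N$ and $k\geq0$, the closed set
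$Y\cap f^{-k}(c)$ has empty interior in $Y$; otherwise a dense orbit would
enter it twice and would be finite. Thus the points $y\in U$ such that
$\omega(y,f)=Y$ and whose orbit avoids $N$ form a residual, hence uncountable,
subset of $U$.

Let $x\in A$ be in the orbit of such a point, and let $n\geq1$. By
Lemma~\ref{lem:neighbourhood}, $\omega(x,f^n)$ is a neighbourhood of $x$ in
$Y$. Since $x\notin N$, for small $\eps>0$ the sets $U\cap(x-\eps,x)$ and
$U\cap(x,x+\eps)$ are non empty open subsets of $Y$ included in
$\omega(x,f^n)$. The orbit of $x$ under $f^n$ enters both of them, so $x$ is
two-sided.
\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem~\ref{theo:forest}]
Assume that $f$ has no uncountable $\delta$-scrambled set for any $\delta>0$,
and let $Y$ be an infinite transitive subsystem. We show that $f|_Y$ is
conjugate to an odometer. Take $A$, $U$ and $y$ as in Lemma~\ref{lem:baire}.
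There are self-covering arcs decreasing to $\{y\}$, so $y$ is regularly
recurrent by Lemma~\ref{lem:criterion}. Hence $Y$ is minimal.

If $M\subset Y$ is minimal for $f^N$, so are its images, and
$Y=\bigcup_{i<N}f^i(M)$. Thus the $f^{n!}$-minimal subsets of $Y$ form a
partition $\cP_n$ of $Y$ into at most $n!$ closed sets, which $f$ permutes
cyclically. The element containing $x$ is $\omega(x,f^{n!})$, and $\cP_{n+1}$
refines $\cP_n$. It is enough to prove that the mesh of $\cP_n$ tends to $0$,
since $f|_Y$ is then conjugate to the inverse limit of these permutations.

Let $P_n\in\cP_n$ contain $y$. Regular recurrence gives $\diam P_n\to0$, so we
can fix $n_0$ with $P_{n_0}\subset U$. For $n\geq n_0$, let $\eps_n$ be the
largest diameter of an element of $\cP_n$ included in $P_{n_0}$. Every element
of $\cP_n$ is the image of such an element by some $f^i$ with $i<n_0!$. By
uniform continuity, it suffices to show that the non increasing sequence
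$(\eps_n)$ tends to $0$.

Suppose that $\eps_n\geq\eps>0$ for all $n\geq n_0$. K\"onig's lemma provides
$Q_n\in\cP_n$ with $Q_{n+1}\subset Q_n\subset P_{n_0}$ and
$\diam Q_n\geq\eps$. The compact set $\bigcap_nQ_n\subset U$ has diameter at
least $\eps$; let $z<z'$ be its extreme points. For $n\geq\max(N,n_0)$ one has
$Q_n=\omega(z,f^{n!})\subset\omega(z,f^N)$, thus
\begin{equation}\label{eq:fibre}
z'\in\omega(z,f^N)\quad\mbox{for all }N\geq1.
\end{equation}
In particular $z$ is not regularly recurrent. Since $z$ is recurrent and not
periodic, and $U$ is open in $Y$, there are points $z_i=f^{m_i}(z)\in U$, with
$m_i\geq1$, that converge to $z$ in a strictly monotone way. We check that the
arcs $K_i=[z,z_i]$ are self-covering.
\begin{itemize}
\item Suppose that $z_i<z$. The set $U\cap(z,1)$ is a neighbourhood of $z'$ in
$Y$. By (\ref{eq:fibre}) the orbit of $z$ under $f^{m_i}$ enters it, and
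Lemma~\ref{lem:crossing} applies.
\item Suppose that $z_i>z$. Discarding the first terms, we may assume that
$z_i\leq z'$. The set $U\cap(z,z_i)$ is open in $Y$ and contains $z_{i+1}$, so
it contains a point $f^l(y)$. It then contains $f^l(P_n)$ for some large
$n\geq n_0$. As $f$ permutes $\cP_n$ cyclically, $f^t(K_i)\supset Q_n$ for
some $t\geq1$. By (\ref{eq:convex}), $f^t(K_i)\supset[z,z']\supset K_i$.
\end{itemize}
Lemma~\ref{lem:criterion} now yields an uncountable $\delta$-scrambled set,
contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scale}]
If $f$ has positive entropy, the variational principle gives an ergodic
measure of positive entropy. Its support is a transitive subsystem. A
transitive system with an invariant measure of full support is either
sensitive, or minimal and equicontinuous \cite[Theorem 1.3]{GW}, and in the
latter case its entropy is zero. So $f$ is Wiggins chaotic. The second
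implication is given by Theorem~\ref{theo:forest}.

Let $A\subset X$ be an arc. By Tietze's theorem there is a retraction
$\rho\colon X\to A$. For a map $g\colon A\to A$, put $f=g\circ\rho$. Then
$f(X)\subset A$ and $f|_A=g$, so $f$ and $g$ have the same entropy and the
same transitive subsystems, and every scrambled set of $g$ is scrambled for
$f$. The two interval maps of \cite{Rue} thus show that neither implication
can be reversed on $X$.
\end{proof}

\section{Zero entropy implies discrete spectrum on countable forests}
\label{sec:zero}

Fix an arc $A=[0,1]$ in $X$ and let $Z$ be its arc component. For $x\in Z$,
let $r(x)$ be the first point of $A$ on an arc going from $x$ to $A$, with
$r(x)=x$ if $x\in A$. By (\ref{eq:convex}) this is well defined, one has
$[x,y]=[x,r(x)]\cup[r(x),y]$ for all $y\in A$, and $r$ is constant on every
path connected subset of $Z\setminus A$. Since $X$ is $\sigma$-arc,
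$Z\setminus A$ is a countable union of such subsets. Therefore
$$
R=r(Z\setminus A)\ \mbox{ is countable.}
$$
The map $r$ need not be continuous, but it is Borel. Indeed, the preimage of
an interval is path connected, so it meets each arc of $X$ in an interval, and
$X$ is $\sigma$-arc.

\begin{lem}\label{lem:periodic}
A self-covering arc $J$ contains a periodic point.
\end{lem}

\begin{proof}
Let $g$ be an iterate of $f$ with $J\subset g(J)$, and put $J_0=J$. If
$J_k\subset g(J_k)$, choose in $J_k$ a preimage of each endpoint of $J_k$, and
let $J_{k+1}$ be the arc between these two points. Then
$J_{k+1}\subset J_k\subset g(J_{k+1})$ by (\ref{eq:convex}), and the
construction goes on. Write $\bigcap_kJ_k=[a,b]$. By continuity
$g(\{a,b\})=\{a,b\}$, so $g^2(a)=a$.
\end{proof}

The next lemma is the only place where zero entropy is used. Horseshoes of
this kind also appear in \cite{As1,FHKOR}.

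\begin{lem}\label{lem:trap}
Suppose that $f$ has zero entropy. Let $y\in A$ be such that all the points of
its orbit that lie in $A$ are two-sided. For every neighbourhood $I$ of $y$ in
$A$ there is $n\geq1$ such that $f^{kn}(y)\in r^{-1}(I)$ for all $k\geq0$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:crossing} and \ref{lem:periodic}, there are periodic points
$q<y<q'$ with $[q,q']\subset I$. Let $g$ be an iterate of $f$ that fixes both.
In the orbit of $y$ under $g$, choose points $u,w$ with $q<u<y<w<q'$, and then
a point $g^l(y)\in(u,w)$ with $l\geq1$. Put $J=[y,g^l(y)]$. All the points
$g^{kl}(y)$ belong to $Z$, and we claim that $r(g^{kl}(y))\in(q,q')$ for all
$k$. This will prove the lemma.

Suppose that the claim fails for some $k$. Then $[y,g^{kl}(y)]$ contains $q$
or $q'$; by symmetry we may assume that it contains $q$. This arc is included
in the path connected set $\bigcup_{j<k}g^{jl}(J)$, so there is
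$z\in J\subset(u,w)$ such that $g^t(z)=q$ for all large $t$. The orbits of $u$
and $w$ under $g$ have a common tail, and $w$ is two-sided. Hence we can
choose $t$ such that $G=g^t$ satisfies $G(z)=q$, $G(u)\in A$ and $G(u)>z$. By
(\ref{eq:convex}), both $G([q,u])$ and $G([u,z])$ contain $[q,z]$. The compact
sets
$$
J_0=[q,u]\cap G^{-1}([q,z]),\qquad J_1=[u,z]\cap G^{-1}([q,z])
$$
are disjoint because $G(u)\notin[q,z]$, and
$G(J_0)=G(J_1)=[q,z]\supset J_0\cup J_1$. Coding the orbits that stay in
$J_0\cup J_1$ shows that a subsystem of $G$ factors onto the full shift on two
symbols. So $f$ has positive entropy, a contradiction.
\end{proof}

\begin{lem}\label{lem:ae}
If $\mu$ is an invariant measure, then $\mu$-almost every point of $A$ is
periodic or two-sided.
\end{lem}

\begin{proof}
Let $g=f^n$ and let $H$ be an interval taken from a countable base of $A$. Let
$E$ be the Borel set of non periodic points $y\in H$ such that no $g^k(y)$,
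$k\geq1$, lies in $H$ to the right of $y$. The first return map $g_E$ of $g$
to $E$ is defined almost everywhere on $E$ and preserves $\mu|_E$, so
$\int_Eg_E(y)\,d\mu=\int_Ey\,d\mu$. But $g_E(y)<y$ wherever it is defined.
Thus $\mu(E)=0$. The same holds for the left side, and there are countably
many pairs $(n,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:zero}]
(i) Let $\mu$ be an invariant measure. Let $\cR_n$ be the $\sigma$-algebra of
Borel sets that are $f^{n!}$-invariant modulo $\mu$, and let $\cR$ be
generated by the increasing sequence $(\cR_n)$. The operator
$\varphi\mapsto\varphi\circ f$ has finite order on $L^2(\cR_n)$, so this space
is a sum of eigenspaces associated with roots of unity. The union of these
spaces is dense in $L^2(\cR)$. Hence it is enough to show that $\cR$ contains
all Borel sets.

Fix an arc $A$. Almost every orbit avoids the null set of
Lemma~\ref{lem:ae}, and the orbit of a two-sided point contains no periodic
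point. So almost every $y\in A$ is periodic or satisfies the assumption of
Lemma~\ref{lem:trap}; in both cases it satisfies the conclusion. For an open
subset $O$ of $A$, define
$$
E_{O,n}=\bigcap_{k\geq0}f^{-kn}(r^{-1}(O)),\qquad E_O=\bigcup_{n\geq1}E_{O,n}.
$$
Since $E_{O,n}\subset f^{-n}(E_{O,n})$, one has $E_O\in\cR$. Moreover
$E_O\subset r^{-1}(O)$, and $\mu(O\setminus E_O)=0$ by the preceding
observation.

Let $K\subset A\setminus R$ be compact, and write $K=\bigcap_jO_j$ with $O_j$
open in $A$. The set $\bigcap_jE_{O_j}$ contains almost all of $K$ and is
included in $r^{-1}(K)=K$. Thus $K\in\cR$. A point of positive measure is
periodic, so the corresponding singleton also belongs to $\cR$. Since $X$ is
$\sigma$-arc, each set $R$ is countable and $\mu$ is inner regular, every
Borel set is, up to a null set, a countable union of sets of these two kinds.
This proves (i).

(ii) Let $Y$ be a transitive subsystem, which we may assume to be infinite.
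Take $A$ and $y$ as in Lemma~\ref{lem:baire}, with $y\notin R$. In a dendrite
one has $Z=X$ and the first point map $r$ is continuous \cite[Chapter X]{Nad}.
When the closed interval $I$ shrinks to $y$, the compact sets $r^{-1}(I)$
therefore decrease to $r^{-1}(y)=\{y\}$. By Lemma~\ref{lem:trap}, $y$ is
regularly recurrent, and $Y=\omega(y,f)$ is minimal. The last assertion follows
because the orbit closure of a recurrent point is transitive.
\end{proof}

\section{Wiggins chaos does not imply Li-Yorke chaos on the other spaces}
\label{sec:negative}

We call a map $F\colon X\to X$ a \emph{counter-example} if it has no Li-Yorke
pair and has a minimal sensitive subsystem that factors onto an irrational
rotation. We build one in three situations, which together cover the spaces of
Theorem~\ref{theo:classification} that are not countable forests.

\subsection{Spaces that are $\sigma$-arc and contain a simple closed curve}

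\begin{prop}\label{prop:circle}
If $X$ is $\sigma$-arc and contains a simple closed curve $S$, then $X$ admits
a counter-example.
\end{prop}

\begin{proof}
Let $D\colon S\to S$ be a Denjoy homeomorphism \cite[\S12.2]{KH}. It has a
minimal Cantor set $M$, and it factors onto an irrational rotation by a map
whose fibres are points or wandering arcs. Two points whose orbits come
arbitrarily close lie in the same fibre, and the diameters of the images of a
fibre tend to $0$. So $D$ has no Li-Yorke pair. If $a,b$ are the endpoints of
a gap of $M$, then the backward orbit of $a$ is dense in $M$ and
$d(D^{-n}(a),D^{-n}(b))\to0$. Every non empty open subset of $M$ thus contains
$D^{-n}(a)$ and $D^{-n}(b)$ for some $n\geq0$, and $M$ is sensitive.

A countable union of closed sets of dimension at most $1$ has dimension at
most $1$, and in such a space every map from a closed subset to the circle
extends to the whole space \cite[Theorems III.2 and VI.4]{HW}. Hence there is
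a retraction $\rho\colon X\to S$, and $F=D\circ\rho$ is a counter-example.
\end{proof}

\subsection{Spaces whose open sets have countably many arc components}

Fix a one-sided Sturmian subshift $\Sigma\subset\{0,1\}^{\mathbb N}$, with
shift map $\sigma$ (see \cite[Chapter 6]{Fog}). It is a minimal Cantor set,
and it factors onto an irrational rotation in such a way that two sequences in
the same fibre agree from some rank on. It is therefore sensitive and has no
Li-Yorke pair. Consequently a map $F$ is a counter-example as soon as it has
the following property.

\begin{itemize}
\item[$(*)$] There are a subsystem $C$ conjugate to $(\Sigma,\sigma)$ and a
fixed point $p\notin C$ such that every point of $X\setminus C$ is eventually
mapped to $p$.
\end{itemize}

Indeed, two orbits outside $C$ eventually coincide, and an orbit in $C$ stays
away from $p$. The construction below adapts the known realisation of
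subshifts on the Gehman dendrite \cite{KKM,LOZ}, but it does not require an
embedded dendrite.

\begin{prop}\label{prop:tree}
Suppose that $X$ is not $\sigma$-arc and that every open subset of $X$ has
countably many arc components. Then some map of $X$ satisfies $(*)$.
\end{prop}

\begin{proof}
For each finite binary word $w$ we define an open set $U_w$, a set $N_w$ which
is not $\sigma$-arc and lies in one arc component of $U_w$, a point
$x_w\in N_w$, and a path $\alpha_w\colon[0,1]\to X$ ending at $x_w$. Writing
$\Gamma_n$ for the union of the images of the $\alpha_v$ with $|v|\leq n$, we
require that for $|w|=n$ and $i=0,1$:
\begin{itemize}
\item[(a)] $\overline{U_{w0}}$ and $\overline{U_{w1}}$ are disjoint subsets of
$U_w\setminus\Gamma_n$, of diameter at most $2^{-n}$,
\item[(b)] $\alpha_{wi}$ parametrises an arc in $U_w$ from $x_w$ to $x_{wi}$.
\end{itemize}
For the empty word, let $U_\emptyset=X$, let $N_\emptyset$ be an arc component
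which is not $\sigma$-arc, and let $\alpha_\emptyset$ be constant, equal to a
point $p=x_\emptyset\in N_\emptyset$.

Suppose that the words of length $n$ have been treated, and let $|w|=n$. The
set $\Gamma_n$ is compact and $\sigma$-arc. By the Lindel\"of property, the
points of $N_w$ having a neighbourhood whose intersection with $N_w$ is
$\sigma$-arc form a $\sigma$-arc set. Choose two points of $N_w$ outside this
set and outside $\Gamma_n$, and take small open balls $U_{w0},U_{w1}$ around
them satisfying (a). The set $N_w\cap U_{wi}$ is not $\sigma$-arc, so neither
is its intersection $N_{wi}$ with some arc component of $U_{wi}$. Pick
$x_{wi}\in N_{wi}$. The points $x_w$ and $x_{wi}$ are distinct and belong to
$N_w$, which allows us to choose $\alpha_{wi}$ as in (b).

\medskip
Let $\xi|n$ denote the prefix of length $n$ of a sequence $\xi$, and let $L$
be the set of prefixes of elements of $\Sigma$. Let $w'$ be the word $w$
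without its first letter, with $\emptyset'=\emptyset$. For $\xi\in\Sigma$, the
set $\bigcap_n\overline{U_{\xi|n}}$ is a single point $c(\xi)$, and $c$ is a
homeomorphism from $\Sigma$ onto a set $C$. For $w\in L$ put
$$
S_w=\overline{U_w}\setminus\bigcup_{i:\,wi\in L}U_{wi}.
$$
The compact sets $S_w$ form a locally finite cover of $X\setminus C$ and do
not meet $C$. Two of them are disjoint unless they are of the form
$S_w,S_{wi}$, in which case their intersection is $\partial U_{wi}$. By
Urysohn's lemma there is a map $u_w\colon S_w\to[0,1]$ equal to $0$ on
$\partial U_w$ and to $1$ on each $\partial U_{wi}$ with $wi\in L$. Define
$$
F(c(\xi))=c(\sigma\xi)\ \mbox{ for }\xi\in\Sigma,\qquad
F(x)=\alpha_{w'}(u_w(x))\ \mbox{ for }x\in S_w.
$$
On $\partial U_{wi}$ the two formulas give $\alpha_{w'}(1)$ and
$\alpha_{(wi)'}(0)$, which are both equal to $x_{w'}$. So $F$ is well defined
and continuous on $X\setminus C$. If $\xi\in\Sigma$ and $n\geq2$, a point of
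$U_{\xi|n}$ lies in $C$ or in some $S_v$ where $v$ begins with $\xi|n$. By (a)
and (b) we get $F(U_{\xi|n})\subset U_{(\sigma\xi)|(n-2)}$, so $F$ is also
continuous at $c(\xi)$.

If $x\in S_w$ with $|w|=n\geq1$, then $F(x)\in\Gamma_{n-1}$. By (a), $F(x)$
belongs to no $\overline{U_v}$ with $|v|=n$, hence it belongs to some $S_v$
with $|v|<n$. Finally $F(S_\emptyset)=\{p\}$ and $p\in S_\emptyset$. This
proves $(*)$.
\end{proof}

\subsection{Spaces containing a closed set with many components}

\begin{prop}\label{prop:fan}
Suppose that $X$ is arcwise connected and contains a closed set $B$ such that
uncountably many components of $B$ meet $\Int B$. Then some map of $X$
satisfies $(*)$.
\end{prop}

\begin{proof}
Since $X$ is connected, there is a point $p\notin B$. Let $\pi\colon B\to Q$
be the quotient map onto the space of components of $B$, which is compact,
metrisable and zero-dimensional. The paths $\gamma\colon[0,1]\to X$ such that
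$\gamma(1)=p$ and $\gamma(t)\neq\gamma(0)$ for all $t>0$ form a $G_\delta$ set
for the uniform distance, hence a Polish space. For a rational $\tau\in(0,1)$
and a set $W$ in a countable base of $X$, consider its open subset
$\Pi(\tau,W)$ defined by
$$
\gamma([0,\tau])\subset\Int B,\qquad\gamma(0)\in W,\qquad
\gamma([\tau,1])\cap\overline W=\emptyset.
$$
Every arc from a point of $\Int B$ to $p$ belongs to one of these sets. So
$\gamma\mapsto\pi(\gamma(0))$ takes uncountably many values on some
$\Pi(\tau,W)$. A continuous map from a Polish space to a separable metric
space with uncountable image is injective on some Cantor set
\cite[8.8(ii)]{Kec}. We obtain a Cantor set $C\subset W\cap\Int B$ on which
$\pi$ is injective, and paths $\gamma_c\in\Pi(\tau,W)$ depending continuously
on $c\in C$, with $\gamma_c(0)=c$.

One has $\gamma_c(t)\notin C$ for all $t>0$. Indeed, if $t\leq\tau$ this point
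is distinct from $c$ and lies in the same component of $B$, and if $t\geq\tau$
it lies outside $W$. Moreover, the closed set $\pi(C)$ is a retract of the
zero-dimensional space $Q$. Composing $\pi$, such a retraction and
$(\pi|_C)^{-1}$, we get a retraction $\psi\colon B\to C$.

For $n\geq1$, the compact set
$$
D_n=(X\setminus\Int B)\cup\{\gamma_c(t)\mid c\in C,\ t\geq2^{-n}\}
$$
does not meet $C$. Let $u_n\colon X\to[0,1]$ be a map equal to $0$ on $C$ and
to $1$ on $D_n$, and put
$$
\eta(x)=\min\Big(1,\ d(x,C)+\sum_{n\geq1}2^{2-n}u_n(x)\Big).
$$
Then $\eta$ is continuous, vanishes exactly on $C$, and equals $1$ outside
$\Int B$. Considering $n$ with $2^{-n}\leq t\leq2^{1-n}$, we see that
$\eta(\gamma_c(t))\geq\min(1,2t)$.

Let $T\colon C\to C$ be conjugate to $(\Sigma,\sigma)$, and define
$$
F(x)=\gamma_{T(\psi(x))}(\eta(x))\ \mbox{ for }x\in B,\qquad
F(x)=p\ \mbox{ for }x\notin\Int B.
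$$
The formulas agree on $\partial B$, so $F$ is continuous. One has $F|_C=T$,
$F(p)=p$ and $\eta(F(x))\geq\min(1,2\eta(x))$ for all $x$. Every orbit
starting outside $C$ thus reaches a point where $\eta=1$, and this point is
mapped to $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:classification}}

Property (i) implies (ii) and (iv) by Theorems \ref{theo:forest} and
\ref{theo:zero}, and (ii) implies (iii). Suppose now that $X$ is not a
countable forest. We first check that it admits a counter-example.
\begin{itemize}
\item If $X$ is $\sigma$-arc, it contains a simple closed curve, and
Proposition~\ref{prop:circle} applies.
\item If $X$ is a Peano continuum which is not $\sigma$-arc, the arc
components of an open set are open, hence countably many, and
Proposition~\ref{prop:tree} applies.
\item Let $X$ be hereditarily arcwise connected and not $\sigma$-arc. Suppose
that Proposition~\ref{prop:fan} does not apply. An open set $U$ is a countable
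union of interiors of closed sets $B\subset U$. Each of these interiors is
covered by countably many components of $B$, which are arcwise connected
subsets of $U$. So $U$ has countably many arc components, and
Proposition~\ref{prop:tree} applies.
\end{itemize}

A counter-example $F$ is Wiggins chaotic and has no Li-Yorke pair, so (iii)
fails. Its entropy is zero, because positive entropy implies Li-Yorke chaos
\cite{BGKM}. An invariant measure on its minimal sensitive subsystem projects
onto the Lebesgue measure of an irrational rotation. It therefore has an
eigenfunction whose eigenvalue is not a root of unity, and this function is
orthogonal to all eigenfunctions associated with roots of unity. So (iv) fails
as well, and the theorem is proved. \hfill$\Box$

\end{document}
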